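\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\under{\backslash}
\newcommand\NN{\mathbb{N}}
\newcommand\AL{\mathsf{AL}}
\newcommand\RL{\mathsf{RL}}
\newcommand\K{\mathsf{K}}
\newcommand\R{\mathcal{R}}
\newcommand\m{\mathbf}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\bb{{\perp\perp}}

\title{The Failure of Interpolation in Action Logic\\ and Its Analytic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that action logic and infinitary action logic have neither Craig nor deductive interpolation, and that structural rules can repair this only by making the Kleene star redundant. For any set of analytic structural rules, either the star is definable from the other connectives, or the corresponding classes of action lattices, $*$-continuous or not, lack Craig interpolation, deductive interpolation, and amalgamation. A single sequent accounts for all of these failures. Craig interpolation further requires an inequality $x^n\leq x$ with $n\geq 2$, and it holds for infinitely many extensions of this kind. Craig interpolation also fails for Pratt's logic without meets, for distributive action lattices, and for relational models.
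\end{abstract}

\section{Introduction}

Action logic combines the iteration of regular expressions with the divisions of the Lambek calculus. It was introduced by Pratt \cite{Pratt}, and Kozen \cite{Kozen} added meets to arrive at \emph{action lattices}. The logic of $*$-continuous action lattices, called infinitary action logic, has a wellfounded cut-free calculus due to Palka \cite{Palka} and a non-wellfounded one due to Das and Pous \cite{DP}. Fussner, Santschi, and Sierra Miranda \cite{FSS} extended both calculi by arbitrary analytic structural rules, and proposed their results as a basis for methods of computing interpolants.

There were good reasons to expect such methods. Without the star, Maehara's method turns cut-free proofs into interpolants for the Full Lambek calculus, for its extension by exchange, and for its extension by exchange and contraction \cite{OK,GJKO}. The last two also have deductive interpolation and amalgamation; see \cite{Fussner,Metcalfe} for surveys. Among logics with iteration, interpolation holds for the modal $\mu$-calculus \cite{DH} and for propositional dynamic logic \cite{PDL}, although not for the test-free fragment of the latter \cite{Gattinger}. Interpolants have also been extracted from certain circular proofs in linear logic \cite{OS}.

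The present paper determines the effect of the star on interpolation for all of the extensions considered in \cite{FSS}, with or without $*$-continuity. Unless the rules make the star definable, Craig interpolation, deductive interpolation, and amalgamation all fail; see Theorem~\ref{thm:main}. This includes action logic and infinitary action logic themselves, and their extensions by exchange, contraction, or both. Among the remaining extensions, Craig interpolation holds exactly for those that satisfy $x^n\leq x$ for some $n\geq 2$ and whose star-free counterpart has Craig interpolation; see Theorem~\ref{thm:classification}. A variant of our counterexample applies to Pratt's original language and to algebras of binary relations; see Theorem~\ref{thm:relational}. Jipsen and Santschi \cite{JS} have shown that amalgamation already fails for residuated lattices, so our result on amalgamation is of interest mainly for commutative classes.

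The counterexample uses private variables and induction to separate the even numbers from the odd ones, in a model where formulas in the shared variables cannot do so. Arguments of this general shape are familiar from temporal logic; cf.\ \cite{Maksimova}. Here they must be carried out in a logic where hypotheses cannot be reused or reordered, and with countermodels that validate every analytic rule that does not define the star. We build these as phase spaces \cite{Girard}, which are special residuated frames \cite{GJ}. Section~\ref{sec:prelim} collects the necessary tools, and Section~\ref{sec:failure} proves the main theorem. Section~\ref{sec:definable} treats the rules that define the star, and Section~\ref{sec:relational} treats relational models.

\section{Preliminaries}\label{sec:prelim}

\subsection{Action lattices and analytic rules}

A \emph{residuated lattice} is a lattice with a monoid structure $(\cdot,1)$ and operations $\under,/$ such that $xy\leq z$, $y\leq x\under z$, and $x\leq z/y$ are equivalent. Products bind more tightly than divisions. We write $\RL$ for the class of residuated lattices with a constant $0$ for a least element. An \emph{action lattice} is a member of $\RL$ with a unary operation $^*$ satisfying
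\[
1\vee xx^*\leq x^*,\qquad xy\leq y\implies x^*y\leq y,\qquad yx\leq y\implies yx^*\leq y.
\]
\emph{Action algebras} are defined in the same way but without meets. Both satisfy $x^*=1\vee xx^*$. An action lattice is \emph{$*$-continuous} if $x^*=\bigvee_{n\in\NN}x^n$ for all $x$, and this formula makes any complete residuated lattice an action lattice. The classes of action lattices and of $*$-continuous action lattices are denoted by $\AL$ and $\AL^*$.

We identify an \emph{analytic rule} with an inequality
\begin{equation}\label{eq:rule}
x_1\cdots x_k\leq w_1\vee\dots\vee w_m,
\end{equation}
where $x_1,\dots,x_k$ are distinct variables and each \emph{joinand} $w_j$ is a product of some of them, possibly with repetitions. Empty products are $1$ and the empty join is $0$. The associated sequent rule infers $\Gamma,\Pi_1,\dots,\Pi_k,\Delta\Rightarrow\beta$ from the premises $\Gamma,w_j(\Pi_1,\dots,\Pi_k),\Delta\Rightarrow\beta$. For a set $\R$ of analytic rules, $\K+\R$ denotes the class of members of $\K$ that satisfy $\R$. The main theorem of \cite{FSS} states that the cut-free calculi for infinitary action logic, extended by $\R$, prove $\alpha_1,\dots,\alpha_n\Rightarrow\beta$ if and only if $\AL^*+\R$ satisfies $\alpha_1\cdots\alpha_n\leq\beta$.

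We sort the rules by their one-variable instances, a device also used in \cite{GSJ}.

\begin{definition}
A \emph{weight} for the rule \eqref{eq:rule} is a map $\mu\colon\{x_1,\dots,x_k\}\to\NN$, extended additively to products. The rule is \emph{collapsing} if some weight satisfies $\mu(w_j)<\mu(x_1\cdots x_k)$ for all $j$. A set of rules is collapsing if one of its members is.
\end{definition}

Weakening $x\leq 1$ and mingle $xy\leq x\vee y$ are collapsing. Exchange $xy\leq yx$, contraction $x\leq x^2$, and the rule $xy\leq x^2\vee y^2$ are not.

\begin{proposition}\label{prop:collapsing}
The following are equivalent for a set $\R$ of analytic rules.
\begin{enumerate}
\item $\R$ is collapsing.
\item $\AL+\R$ satisfies $x^*=1\vee x\vee\dots\vee x^n$ for some $n$.
\item Over $\AL^*+\R$, the formula $x^*$ is equivalent to a star-free formula.
\end{enumerate}
In this case $\AL+\R=\AL^*+\R$, and this class is term equivalent to $\RL+\R$.
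\end{proposition}

\begin{proof}
Suppose that $\mu$ witnesses that a rule of $\R$ is collapsing. Substituting $x^{\mu(x_i)}$ for $x_i$ shows that, for some $n$, the class $\RL+\R$ satisfies $x^{n+1}\leq 1\vee x\vee\dots\vee x^n$. The right-hand side is then the join of all powers of $x$, and it defines the unique star on each member of $\RL+\R$. This gives (2) and the final assertion. Clearly (2) implies (3).

Suppose that $\R$ is not collapsing. Consider the complete residuated chain
\[
0<1=g^0<g^1<g^2<\dots<g^\omega<\top,
\]
where $g^ig^j=g^{i+j}$ for finite $i,j$, $g^ig^\omega=g^\omega g^i=g^\omega$ for $i\leq\omega$, and $\top x=x\top=\top$ for $x\neq 0$. We check that it satisfies each rule of $\R$. If some variable has value $0$, this is trivial. If the largest value is $g^\omega$ or $\top$, use a joinand containing a variable with that value; one exists, as is seen by giving that variable weight $1$ and the others weight $0$. Otherwise, use the exponents as a weight. Now the elements other than $g^\omega$ are closed under all operations except the star, whereas $(g^1)^*=g^\omega$. So (3) fails.
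\end{proof}

\subsection{Interpolation and amalgamation}

Let $\K$ be a class of action lattices or of residuated lattices. For sets $\Sigma,\Theta$ of inequalities, $\Sigma\models_\K\Theta$ means that every assignment in a member of $\K$ that satisfies $\Sigma$ also satisfies $\Theta$. We say that $\K$ has
\begin{enumerate}
\item \emph{Craig interpolation} if, whenever $\K$ satisfies $\alpha\leq\beta$, there is a formula $\gamma$ in the variables common to $\alpha$ and $\beta$ such that $\K$ satisfies $\alpha\leq\gamma\leq\beta$;
\item \emph{deductive interpolation} if, whenever $\Sigma\models_\K\Theta$ for finite $\Sigma,\Theta$, there is a finite set $\Pi$ of inequalities in their common variables such that $\Sigma\models_\K\Pi$ and $\Pi\models_\K\Theta$;
\item \emph{amalgamation} if any embeddings $\m A\to\m B$ and $\m A\to\m C$ between members of $\K$ can be completed to a commuting square by embeddings of $\m B$ and $\m C$ into some $\m D\in\K$.
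\end{enumerate}
A finite set of inequalities is equivalent to a single one of the form $1\leq\delta$, so (2) is the usual formulation in terms of formulas.

\subsection{Phase spaces}

A \emph{phase space} is a commutative monoid $W$ with a subset $P$. For $X,Y\subseteq W$, write $XY$ for the elementwise product and put $X^\perp=\{w\in W\mid wX\subseteq P\}$. The \emph{facts} are the sets $X$ with $X=X^\bb$; for instance, $P=\{1\}^\perp$ is a fact. They form a complete commutative residuated lattice \cite{Girard,GJ}, and hence a $*$-continuous action lattice $(W,P)^+$. Its meets are intersections, and its other operations are
\begin{gather*}
X\vee Y=(X\cup Y)^\bb,\qquad X\cdot Y=(XY)^\bb,\qquad X\under Y=Y/X=(XY^\perp)^\perp,\\
0=\varnothing^\bb,\qquad 1=\{1\}^\bb,\qquad X^*=\Bigl(\bigcup_{n\in\NN}X^n\Bigr)^\bb.
\end{gather*}
For arbitrary subsets we have $X^\bb\cdot Y^\bb=(XY)^\bb$. Put $\gen w=\{w\}^\bb$, so that $\gen{ww'}=\gen w\cdot\gen{w'}$. We write $w\preceq w'$ for $\gen w\subseteq\gen{w'}$. Equivalently, $\zeta w'\in P$ implies $\zeta w\in P$ for all $\zeta\in W$.

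Call $P$ \emph{$\R$-closed} if, for every rule \eqref{eq:rule} in $\R$ and all $\zeta,\xi_1,\dots,\xi_k\in W$,
\[
\zeta\, w_j(\xi_1,\dots,\xi_k)\in P\text{ for all }j\quad\implies\quad \zeta\xi_1\cdots\xi_k\in P.
\]

\begin{lemma}[cf.\ \cite{GJ,CGT}]\label{lem:closed}
If $P$ is $\R$-closed, then $(W,P)^+$ satisfies $\R$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_k$ be facts and let $Y$ be the value of the right-hand side of \eqref{eq:rule}. If $\xi_i\in X_i$ for each $i$ and $\zeta\in Y^\perp$, then $\zeta\,w_j(\xi_1,\dots,\xi_k)\in P$ for all $j$, and so $\zeta\xi_1\cdots\xi_k\in P$. Hence $X_1\cdots X_k\subseteq Y^\bb=Y$.
\end{proof}

The next lemma lets us adjoin values for private variables without changing the values of formulas in the shared ones. It is a form of the embedding theorem for Gentzen frames in \cite{GJ}. We write the elements of a product monoid $W\times U$ as $wu$, and regard $W$ and $U$ as submonoids.

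\begin{lemma}\label{lem:extension}
Let $(W,P)$ be a phase space, $U$ a commutative monoid, and $f\colon U\to\wp(W)$ a map such that $f(1)=\{1\}$ and
\begin{equation}\label{eq:sub}
f(uv)\subseteq(f(u)f(v))^\bb\qquad\text{for all }u,v\in U.
\end{equation}
For $X\subseteq W$ put $\iota(X)=\{wu\in W\times U\mid wf(u)\subseteq X\}$. Then $\iota$ is an embedding of action lattices from $(W,P)^+$ into $(W\times U,\iota(P))^+$. For each $Y\subseteq W$, it maps the fact generated by $Y$ in the first algebra to the fact generated by $Y$ in the second.
\end{lemma}

\begin{proof}
Write $^\circ$ for the operation $^\perp$ of the larger phase space. By definition, $Y^\circ=\iota(Y^\perp)$ for $Y\subseteq W$. We claim that also $\iota(X)^\circ=\iota(X^\perp)$. The inclusion from left to right holds because $X\subseteq\iota(X)$. Conversely, if $wf(u)\subseteq X$ and $w'f(v)\subseteq X^\perp$, then $ww'f(u)f(v)\subseteq P$, and so $ww'f(uv)\subseteq P$ by \eqref{eq:sub}. This proves the claim, and it follows that
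\[
Y^{\circ\circ}=\iota(Y^\bb)\qquad\text{for all }Y\subseteq W.
\]
In particular, $\iota(X)=X^{\circ\circ}$ for each fact $X$. The displayed identity shows that $\iota$ preserves arbitrary joins, products, and the unit, and therefore also $0$ and the star. It preserves residuals by the claim, and it evidently preserves intersections. It is injective because $\iota(X)\cap W=X$.
\end{proof}

\section{A sequent without interpolants}\label{sec:failure}

In this section, we give a valid inequality $\alpha\leq\beta$ and show that it has no interpolant in the presence of any non-collapsing set of rules. We construct an algebra $\m M$ for the shared variables, an extension $\m M_L$ in which $\alpha$ is large, and an extension $\m M_R$ in which $\beta$ is small.

\subsection{The sequent}

The following lemma cancels two iterations against each other.

\begin{lemma}\label{lem:cancel}
In any action algebra, if $a\varphi\sigma\leq b\varphi$ and $\tau\psi b\leq\psi a$, then
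\[
\tau^*\psi a\varphi\sigma^*\leq\tau^*\psi a\varphi\ \vee\ \psi a\varphi\sigma^*.
\]
\end{lemma}

\begin{proof}
Put $x=\psi a\varphi$ and $y=\tau^*x\vee x\sigma^*$. Then $\tau x\sigma\leq\tau\psi b\varphi\leq x$, so
$\tau y=\tau\tau^*x\vee\tau x\vee\tau x\sigma\sigma^*\leq y$.
Hence $\tau^*x\sigma^*\leq\tau^*y\leq y$.
\end{proof}

\begin{definition}\label{def:sequent}
For distinct variables $a,b,c,d,u,v$, define
\begin{align*}
\varphi&=u\wedge c, & \sigma&=(a\varphi\under b\varphi)\wedge(da\varphi\under da\varphi), & \alpha&=\varphi\sigma^*,\\
\psi&=v\wedge d, & \tau&=(\psi a/\psi b)\wedge(\psi ac/\psi ac), & \beta&=(\tau^*\psi a)\under(dac).
\end{align*}
The variables common to $\alpha$ and $\beta$ are $a,b,c,d$.
\end{definition}

\begin{lemma}\label{lem:valid}
Every action lattice satisfies $\alpha\leq\beta$.
\end{lemma}

\begin{proof}
The first conjuncts of $\sigma$ and $\tau$ give the hypotheses of Lemma~\ref{lem:cancel}. The second conjuncts give
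\[
\tau^*\psi a\varphi\leq\tau^*\psi ac\leq\psi ac\leq dac,\qquad
\psi a\varphi\sigma^*\leq da\varphi\sigma^*\leq da\varphi\leq dac.
\]
Therefore $\tau^*\psi a\alpha\leq dac$.
\end{proof}

\subsection{A phase space and two extensions}

Take a letter $e$ and three \emph{groups} of further letters,
\[
\{a,b\},\qquad\{y_0,y_1,y_2,\dots\},\qquad\{z_1,z_2,z_3,\dots\}.
\]
Note that there is no letter $z_0$. Let $W$ be the commutative monoid generated by these letters, subject to $e^2=e$ and to the identification of all words that have two or more occurrences of letters from one group with an absorbing element $\infty$. Thus an element of $W$ other than $\infty$ is a product of at most one letter from each group and possibly $e$. Let $P\subseteq W$ consist of the words
\[
ay_iz_j\quad(j\neq i)\qquad\text{and}\qquad by_iz_j\quad(j\neq i+2),
\]
together with the products of $e$ with those among them that have $i\neq 0$. No multiple of $ey_0$ or of $\infty$ lies in $P$.

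Put $\m M=(W,P)^+$. In $\m M$ and its extensions, the shared variables will always have the values
\begin{equation}\label{eq:values}
a\mapsto\gen a,\qquad b\mapsto\gen b,\qquad c\mapsto\gen{y_0},\qquad d\mapsto\gen{z_1}.
\end{equation}
Since $\{z_1ay_0\}^\perp=\{1\}$, the value of $dac$ in $\m M$ is $P$.

We use the standard fact that a set of natural numbers that is first-order definable in $(\NN,0,S)$, where $S$ is the successor function, is finite or cofinite \cite[Section~3.1]{Enderton}.

\begin{lemma}\label{lem:definable}
Let $\Pi$ be a finite set of inequalities in the variables $a,b,c,d,p$. The set of $n\in\NN$ such that $\Pi$ holds in $\m M$ under \eqref{eq:values} and $p\mapsto\gen{y_n}$ is finite or cofinite.
\end{lemma}

\begin{proof}
Code each element of $W$ by a quadruple of numbers recording its letters, with a spare code for $\infty$. The set of codes, the multiplication, and $P$ are then definable in $(\NN,0,S)$. Every product in $W$ equals a subproduct with at most four factors, so $\m M$ satisfies $x^*=1\vee x\vee\dots\vee x^4$. The other operations on facts are given by first-order formulas in the multiplication and $P$. By induction on a formula $\gamma(a,b,c,d,p)$, the relation
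\[
\text{``$w$ belongs to the value of $\gamma$ when $p\mapsto\gen{y_n}$''}
\]
between $w$ and $n$ is therefore definable in $(\NN,0,S)$. Hence so is the set in question.
\end{proof}

Let $U$ be the free commutative monoid on two letters $q,s$, and put
\[
C_n=\{y_0,y_2,\dots,y_{2n}\},\qquad D_n=\{z_1,z_3,\dots,z_{2n+1}\}.
\]
Define $f_L,f_R\colon U\to\wp(W)$ by the following table.
\[
\begin{array}{c|cccc}
 & 1 & s^n\ (n\geq 1) & qs^n & q^ms^n\ (m\geq 2)\\ \hline
f_L & \{1\} & \{e\} & C_n & \{\infty\}\\
f_R & \{1\} & \{\infty\} & D_n & \{\infty\}
\end{array}
\]
Both maps satisfy \eqref{eq:sub}. This is clear if one argument is $1$ or both are powers of $s$. In all other cases, the product of the two values contains $ey_0$ or $\infty$, so it generates the fact $W$. Lemma~\ref{lem:extension} thus yields subsets $P_L,P_R\subseteq W\times U$ and embeddings of $\m M$ into
\[
\m M_L=(W\times U,P_L)^+\qquad\text{and}\qquad\m M_R=(W\times U,P_R)^+.
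\]

\begin{lemma}\label{lem:rules}
If $\R$ is not collapsing, then $P_L$, $P_R$, and $P$ are $\R$-closed.
\end{lemma}

\begin{proof}
Since $P=P_L\cap W$, it suffices to treat $P_L$ and $P_R$. Let $Q$ be one of them and let $f$ be the corresponding map. For all $\eta\in W\times U$ and $n\in\NN$:
\begin{enumerate}
\item[(i)] if $\eta e\in Q$ or $\eta s\in Q$, then $\eta\in Q$;
\item[(ii)] if $\eta e\in Q$ and $\eta s^n\in Q$, then $\eta es^n\in Q$.
\end{enumerate}
Property (i) holds because $we\in P$ implies $w\in P$, and because the sequences $(C_n)$ and $(D_n)$ are increasing. For (ii), write $\eta=wu$. If $wf(us^n)\subseteq P$ but $wef(us^n)\not\subseteq P$, then either $y_0$ occurs in $w$ or $y_0\in f(us^n)$. In the second case also $y_0\in f(u)$. In both cases $wef(u)$ contains a multiple of $ey_0$, so $\eta e\notin Q$.

Now take a rule \eqref{eq:rule} in $\R$ and suppose that $\zeta\,w_j(\xi_1,\dots,\xi_k)\in Q$ for all $j$. Call the variable $x_i$ \emph{light} if $\xi_i$ has the form $s^n$ or $es^n$ with $n\geq 0$, and \emph{heavy} otherwise. If $x_i$ is heavy, then $\xi_i^2$ is a multiple of $\infty$ or of $q^2$, so none of its multiples lies in $Q$. Hence each heavy variable occurs at most once in each $w_j$.

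Let $\mu$ be a weight that vanishes on the heavy variables. We claim that some $w_j$ contains every heavy variable and satisfies $\mu(w_j)\geq\mu(x_1\cdots x_k)$. To see this, obtain $\mu'$ from $\mu$ by giving each heavy variable a weight $N$ exceeding every $\mu(w_j)$. As the rule is not collapsing, $\mu'(w_j)\geq\mu'(x_1\cdots x_k)$ for some $j$. By the choice of $N$, this $w_j$ cannot omit a heavy variable. So it contains each exactly once, and the claim follows.

Let $\eta$ be the product of $\zeta$ and the values of the heavy variables. Then $\zeta\xi_1\cdots\xi_k$ is $\eta s^n$ or $\eta es^n$, according to whether the product of the values of the light variables is $s^n$ or $es^n$. Apply the claim to the weight that counts the factors $s$ in the value of each light variable. By (i) we obtain $\eta s^n\in Q$, which settles the first case. In the second case, also apply the claim to the weight that is $1$ on one light variable whose value contains $e$, and $0$ elsewhere. By (i) we obtain $\eta e\in Q$, and (ii) gives $\eta es^n\in Q$.
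\end{proof}

\begin{lemma}\label{lem:separate}
Extend \eqref{eq:values} by $u\mapsto\gen q$ in $\m M_L$ and by $v\mapsto\gen q$ in $\m M_R$.
\begin{enumerate}
\item In $\m M_L$ we have $\gen{y_{2n}}\leq\alpha$ for all $n\geq 1$.
\item In $\m M_R$ we have $\gen{y_{2n+1}}\not\leq\beta$ for all $n\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
No multiple of $q^2$ lies in $P_L$ or $P_R$. So to verify $\xi\preceq\xi'$ when $\xi'$ contains $q$, we need only consider multipliers $ws^m$ with $w\in W$.

1) Since $f_L(q)=\{y_0\}$, Lemma~\ref{lem:extension} gives $q\in\gen{y_0}$, so $\varphi=\gen q$. Suppose that $bq\cdot ws^m\in P_L$, that is, $bwC_m\subseteq P$. Then $w=z_j$ with $j\notin\{2,4,\dots,2m+2\}$. As $j\neq 0$, we get $awC_{m+1}\subseteq P$. Thus $aqs\preceq bq$. Next, $z_1awC_m\subseteq P$ forces $w=1$, and $z_1aC_{m+1}\subseteq P$ always holds. Thus $z_1aqs\preceq z_1aq$. These two relations say that $\gen s\leq\sigma$, and so $\gen{qs^n}\leq\alpha$.

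It remains to see that $y_{2n}\preceq qs^n$. If $wC_{n+m}\subseteq P$, then $wy_{2n}\in P$. Since $2n\neq 0$, also $ewy_{2n}\in P$. Hence $y_{2n}\cdot ws^m\in P_L$, whether or not $m=0$.

2) As before, $\psi=\gen q$. Suppose that $awD_m\subseteq P$. Then $w$ is $y_i$, or $ey_i$ with $i\neq 0$, where $i\notin\{1,3,\dots,2m+1\}$. So $i+2\notin\{1,3,\dots,2m+3\}$, and $bwD_{m+1}\subseteq P$. Thus $sqb\preceq qa$. Next, $ay_0wD_m\subseteq P$ forces $w=1$, and $ay_0D_{m+1}\subseteq P$ always holds. Thus $sqay_0\preceq qay_0$, and so $\gen s\leq\tau$.

If $\gen{y_{2n+1}}\leq\beta$, then $s^nqay_{2n+1}\preceq z_1ay_0$. Since $z_1ay_0\in P_R$, this gives $ay_{2n+1}D_n\subseteq P$. But $ay_{2n+1}z_{2n+1}\notin P$.
\end{proof}

\subsection{Failure of interpolation and amalgamation}

\begin{theorem}\label{thm:main}
Let $\R$ be a set of analytic rules that is not collapsing, and let $\K$ be any class of action lattices that contains the commutative members of $\AL^*+\R$. Then $\K$ has neither Craig interpolation, nor deductive interpolation, nor amalgamation.
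\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:closed} and~\ref{lem:rules}, the algebras $\m M$, $\m M_L$, and $\m M_R$ belong to $\K$.

\emph{Interpolation.} Let $p$ be a new variable. By Lemma~\ref{lem:valid} we have $\{p\leq\alpha\}\models_\K\{p\leq\beta\}$. Suppose that $\Pi$ is a deductive interpolant, so that its variables are among $a,b,c,d,p$. For every even $n>0$, Lemma~\ref{lem:separate}(1) shows that $\Pi$ holds in $\m M_L$ when $p\mapsto\gen{y_n}$. It therefore holds in the subalgebra $\m M$. By Lemma~\ref{lem:definable}, it also holds in $\m M$ for some odd $n$, and hence in $\m M_R$ for that $n$. So $\gen{y_n}\leq\beta$ in $\m M_R$, contradicting Lemma~\ref{lem:separate}(2).

A Craig interpolant $\gamma$ for $\alpha\leq\beta$ would give the deductive interpolant $\{p\leq\gamma\}$, so there is none.

\emph{Amalgamation.} Let $E$ be the set of positive even numbers, and take a proper elementary extension of $(\NN,0,S,E)$. Using its elements as indices in the definition of $(W,P)$ gives a phase space $(W',P')$; put $\m M'=(W',P')^+$. Closure under each rule is a first-order condition, so $P'$ is $\R$-closed and $\m M'\in\K$.

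In each of $\m M$ and $\m M'$, let $a,b,c,d$ be as in \eqref{eq:values}, and let $Y$ be the fact generated by the letters $y_i$ whose index satisfies the predicate $E$. As in the proof of Lemma~\ref{lem:definable}, an inequality between terms in $a,b,c,d,Y$ is expressed by a first-order sentence about the indices, and this sentence is the same for both algebras. Hence these five elements generate isomorphic subalgebras of $\m M$ and $\m M'$, which we identify and call $\m A$. The star of $\m A$ is a finite join of powers, so $\m A$ is $*$-continuous and belongs to $\K$.

In $\m M'$, let $Z$ be the fact generated by the letters $z_j$ with $j$ nonstandard. For such $j$ we have $z_jb\preceq z_{j-2}a$ and $z_jay_0\in P'$. Moreover, some nonstandard $j$ satisfies $E$, and $z_jay_j\notin P'$. Since $dac=P'$, this gives
\[
Zb\leq Za,\qquad Zac\leq dac,\qquad ZaY\not\leq dac.
\]
In $\m M_L$ we have $\varphi\leq c$, $a\varphi\sigma\leq b\varphi$, and, by Lemma~\ref{lem:separate}(1), $Y\leq\varphi\sigma^*$. In an action lattice amalgamating $\m M_L$ and $\m M'$ over $\m A$, we would obtain $Za\varphi\sigma\leq Zb\varphi\leq Za\varphi$, and therefore
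\[
ZaY\leq Za\varphi\sigma^*\leq Za\varphi\leq Zac\leq dac.
\]
This is a contradiction.
\end{proof}

\begin{corollary}
Action logic, infinitary action logic, and their extensions by exchange, contraction, or both have neither Craig nor deductive interpolation. The corresponding classes of action lattices do not have amalgamation.
\end{corollary}

\section{Rules that define the star}\label{sec:definable}

In this section, we turn to collapsing sets of rules. By Proposition~\ref{prop:collapsing}, the star is then only an abbreviation. A second application of Lemma~\ref{lem:extension} shows that Craig interpolation still fails unless the collapse has a very particular form.

\subsection{A necessary condition}

\begin{lemma}\label{lem:mingle}
If $\R$ is collapsing and $\AL+\R$ has Craig interpolation, then $\AL+\R$ satisfies $x^n\leq x$ for some $n\geq 2$.
\end{lemma}

\begin{proof}
Suppose that no such inequality holds. Call an analytic rule \emph{deficient} if none of its joinands contains all of its variables. The class $\AL+\R$ satisfies a deficient rule, as is seen by substituting $x_1\vee\dots\vee x_{n+1}$ for $x$ in $x^{n+1}\leq 1\vee x\vee\dots\vee x^n$. Choose a valid deficient rule
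\begin{equation}\label{eq:deficient}
x_1\cdots x_k\leq\bigvee_{j\in J}w_j
\end{equation}
with $k$ least. If $k\leq 1$, then $x\leq 1$ is valid, and hence so is $x^2\leq x$. Thus $k\geq 2$. In any rule of $\R$, any set of at most $k-1$ variables occurs together in some joinand. Otherwise, substituting $1$ for the remaining variables would contradict the choice of $k$.

\emph{Closed sets.} In a free commutative monoid, the following sets are $\R$-closed, and hence so are all of their intersections:
\begin{enumerate}
\item[(a)] the set of words with exactly one occurrence of a letter from a given set $T$;
\item[(b)] the complement of the set of words that contain every letter of $T$ and no letter of $T'$, provided that $|T|\leq k-1$.
\end{enumerate}
To check this, consider an instance of a rule of $\R$ with multiplier $\zeta$ and values $\xi_i$. For (a), assume that all premises lie in the set, and let $\mu(x_i)$ count the letters of $\xi_i$ from $T$. If $\zeta$ contains a letter from $T$, then every joinand has weight $0$, and so $\mu=0$. Otherwise every joinand has weight $1$. Then the left-hand side has some weight $n\geq 1$, and $x^n\leq x$ is valid, so $n=1$. For (b), assume that the conclusion contains every letter of $T$ and no letter of $T'$. At most $k-1$ variables are needed to supply the letters of $T$ missing from $\zeta$. A joinand containing these variables gives a premise with the same property.

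\emph{The sequent.} Partition $J$ into sets $J_1,J_k,J_0$ so that $w_j$ omits $x_1$ for $j\in J_1$, omits $x_k$ for $j\in J_k$, and omits one of $x_2,\dots,x_{k-1}$ for $j\in J_0$. Write $w_j[\chi,\chi']$ for the result of substituting $\chi$ for $x_1$ and $\chi'$ for $x_k$. With new variables $l,l',t,d,v,v'$, put
\begin{gather*}
\chi=v\wedge t,\qquad\chi'=v'\wedge t,\qquad \delta=d\vee\bigvee_{j\in J_0}l\,w_j[t,t]\,l',\\
\lambda=l\wedge\bigwedge_{j\in J_k}d/(w_j[\chi,1]\,l'),\qquad
\lambda'=l'\wedge\bigwedge_{j\in J_1}(l\,w_j[1,\chi'])\under d.
\end{gather*}
Then $\lambda\,w_j[\chi,\chi']\,\lambda'\leq\delta$ for every $j\in J$. By \eqref{eq:deficient}, $\AL+\R$ satisfies
\begin{equation}\label{eq:second}
\lambda\chi\leq\delta/(x_2\cdots x_{k-1}\chi'\lambda').
\end{equation}
Let $\gamma$ be an interpolant. It contains neither $v$ nor $v'$.

\emph{The models.} Let $V$ be the free commutative monoid on the letters $l,h,l',h',t,x_2,\dots,x_{k-1}$. Call a word \emph{full} if it contains all of $x_2,\dots,x_{k-1}$; for $k=2$, every word is full. Let $Q\subseteq V$ consist of the words that
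\begin{itemize}
\item have exactly one occurrence of a letter from $\{l,h\}$ and exactly one from $\{l',h'\}$, and
\item if they are full, omit $t$ and contain $l$ or $l'$.
\end{itemize}
In $(V,Q)^+$, interpret $d$ as $Q$, and each of $l,l',t,x_2,\dots,x_{k-1}$ as the fact generated by the letter of the same name. Then $\delta$ has value $Q$. Let $G$ be the value of $\gamma$.

On the free commutative monoid $U$ on $q,s$, define $f(1)=\{1\}$ and
\[
f(q)=\{l\},\qquad f(s^n)=\{t\},\qquad f(qs^n)=\{h\}\qquad(n\geq 1),
\]
and let $f$ have value $\{l^2\}$ on multiples of $q^2$. Condition \eqref{eq:sub} holds because $t\preceq t^2$, $h\preceq lt$, and $h\preceq ht$, and because a word with two occurrences of letters from $\{l,h\}$ generates the fact $V$. Let $\iota$ be the embedding from Lemma~\ref{lem:extension}. A word lies in $\iota(Q)$ if and only if it has exactly one occurrence of a letter from $\{l,h,q\}$, has exactly one from $\{l',h'\}$, and is not a full word of one of the following four kinds:
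\begin{center}
\begin{tabular}{ll}
it contains $t$; & it contains $s$ and omits $q$;\\
it omits $l$, $l'$, and $q$; & it contains $s$ and omits $l$ and $l'$.
\end{tabular}
\end{center}
By (a) and (b), $\iota(Q)$ is $\R$-closed, so the extension belongs to $\AL+\R$.

Interpret $v$ there as $\gen s$. Then $s$ belongs to the value of $\chi$. Also $q$ belongs to the value of $\lambda$, since $q\in\iota(\gen l)$ and $q\,w_j[s,1]\,l'\in\iota(Q)$ for $j\in J_k$. Hence $qs\in\iota(G)$, which means that $h\in G$.

Now form the symmetric extension, using $l',h'$ in place of $l,h$ in the definition of $f$, and interpret $v'$ as $\gen s$. By the same argument, $sq$ belongs to the value of $\chi'\lambda'$. Since $h\in G$ and $\gamma$ lies below the right-hand side of \eqref{eq:second}, the word $hx_2\cdots x_{k-1}sq$ belongs to the value of $\delta$. This means that $hx_2\cdots x_{k-1}h'\in Q$, which is false.
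\end{proof}

Together with Theorem~\ref{thm:main} and Proposition~\ref{prop:collapsing}, this yields:

\begin{theorem}\label{thm:classification}
Let $\R$ be any set of analytic rules, and let $\K$ be $\AL+\R$ or $\AL^*+\R$.
\begin{enumerate}
\item $\K$ has Craig interpolation if and only if $\RL+\R$ satisfies $x^n\leq x$ for some $n\geq 2$ and has Craig interpolation.
\item $\K$ has deductive interpolation if and only if $\R$ is collapsing and $\RL+\R$ has deductive interpolation. The same holds for amalgamation.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\K$ has one of the three properties, then $\R$ is collapsing by Theorem~\ref{thm:main}. If $x^n\leq x$ holds for some $n\geq 2$, then $x^*=1\vee x\vee\dots\vee x^{n-1}$, so again $\R$ is collapsing. For collapsing $\R$, the class $\K$ equals $\AL+\R$ and is term equivalent to $\RL+\R$, so each property holds for $\K$ exactly when it holds for $\RL+\R$. Lemma~\ref{lem:mingle} supplies the remaining implication.
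\end{proof}

\subsection{Extensions with interpolation}

The condition in Theorem~\ref{thm:classification}(1) is met by infinitely many logics. For $n\geq 2$, let $\R_n$ consist of exchange and the rules
\[
x\leq x^n,\qquad x_1\cdots x_n\leq x_1\vee\dots\vee x_n.
\]
These define the commutative action lattices satisfying $x^n=x$.

\begin{proposition}\label{prop:positive}
The classes $\AL+\R_n$ for $n\geq 2$ are pairwise distinct and have Craig interpolation.
\end{proposition}

\begin{proof}
The cyclic group of order $n-1$, ordered discretely and with bounds adjoined, is an action lattice. It satisfies $x^m=x$ for $m\geq 2$ if and only if $n-1$ divides $m-1$. So the classes are distinct.

For interpolation it suffices to consider star-free sequents. By \cite{FSS}, the valid ones have cut-free proofs in the Full Lambek calculus with a least element and the rules $\R_n$. We use Maehara's method. That is, we show by induction on a proof of $\Gamma',\Gamma''\Rightarrow\delta$ that there is a formula $\gamma$, in the variables common to $\Gamma'$ and $\Gamma'',\delta$, such that $\Gamma'\Rightarrow\gamma$ and $\gamma,\Gamma''\Rightarrow\delta$ are provable. The logical rules and exchange are treated as usual \cite[Chapter~5]{GJKO}. For $x\leq x^n$, the interpolant of the premise serves for the conclusion.

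For the last rule, suppose that the $i$th premise splits into $\Gamma',\Pi_i'\Rightarrow\gamma_i$ and $\gamma_i,\Pi_i'',\Gamma''\Rightarrow\delta$. Put $\gamma=\gamma_1\cdots\gamma_n$. The first $n$ sequents give $\Gamma',\Pi_1',\dots,\Pi_n'\Rightarrow\gamma$, after the $n$ copies of $\Gamma'$ are merged by $x\leq x^n$. Applying the last rule to the sequences $\gamma_i,\Pi_i''$ gives $\gamma,\Pi_1'',\dots,\Pi_n'',\Gamma''\Rightarrow\delta$.
\end{proof}

\begin{corollary}
Exactly two nontrivial classes of the form $\AL+\R$ or $\AL^*+\R$ satisfy exchange and contraction and have Craig interpolation. They are the commutative idempotent action lattices and the Heyting algebras, expanded by $x^*=1$.
\end{corollary}

\begin{proof}
The first class has Craig interpolation by Proposition~\ref{prop:positive}, and the second because intuitionistic logic does. Conversely, Theorem~\ref{thm:classification} and contraction give $x\leq x^2\leq x^n\leq x$. By nontriviality, every rule of $\R$ has a joinand. If each variable of a rule \eqref{eq:rule} occurs in some joinand, then the rule follows from commutativity and idempotence, since
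\[
x_1\cdots x_k=w_1\cdots w_m\leq(w_1\vee\dots\vee w_m)^m=w_1\vee\dots\vee w_m.
\]
If some variable occurs in no joinand, then the rule implies $x\leq 1$. This defines the Heyting algebras, which satisfy every analytic rule that has a joinand.
\end{proof}

\section{Relational models}\label{sec:relational}

In this section, we give a variant of Definition~\ref{def:sequent} that uses no lattice operations and has no interpolant even over binary relations. Recall that the relations on a set $\Omega$ form a $*$-continuous distributive action lattice $\m{Rel}(\Omega)$, whose product is composition from left to right and whose unit $1$ is the identity relation. For distinct variables $a,b,u,v$, put
\begin{align*}
\sigma_0&=au\under bu, & \alpha_0&=u\sigma_0^*(au\under 0),\\
\tau_0&=va/vb, & \beta_0&=\bigl((0/vb)\tau_0^*va\bigr)\under 0.
\end{align*}

\begin{lemma}\label{lem:valid0}
Every action algebra satisfies $\alpha_0\leq\beta_0$.
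\end{lemma}

\begin{proof}
Lemma~\ref{lem:cancel} and $\sigma_0^*=1\vee\sigma_0\sigma_0^*$ give $\tau_0^*vau\sigma_0^*\leq\tau_0^*vau\vee vbu\sigma_0^*$. Multiplying by $0/vb$ on the left and by $au\under 0$ on the right sends both joinands to $0$.
\end{proof}

Let $\Omega$ be the disjoint union of the three \emph{sorts}
\[
Y=\{y_i\mid i\in\NN\},\qquad Z=\{z_j\mid j\in\NN\setminus\{0,2,4\}\},\qquad T=\{t_n\mid n\in\NN\},
\]
and interpret the shared variables as the following subsets of $Z\times Y$:
\[
a=\{(z_j,y_i)\mid j-i\in\{0,2\}\},\qquad b=\{(z_j,y_i)\mid j-i\in\{8,12\}\}.
\]
Call a subset of $\Omega$ \emph{simple} if it is finite or cofinite within each sort. The structure given by the sorts, $a$, and $b$ is definable on three copies of $(\NN,0,S)$. So every subset of $\Omega$ that is first-order definable in it, with parameters, is simple. A \emph{rectangle} is a Cartesian product of two simple sets. A relation is \emph{tame} if it is a finite union of \emph{pieces}, where a piece is a rectangle or the intersection of a rectangle with $1$, $a$, or $b$. Tame relations are definable.

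\begin{lemma}\label{lem:tame}
The tame relations form a subalgebra of $\m{Rel}(\Omega)$.
\end{lemma}

\begin{proof}
The constants and lattice operations present no difficulty, since $1,a,b$ are pairwise disjoint. Consider the composite of two pieces. If one is a rectangle, then so is the composite. If one is contained in $1$, then the composite is the other piece intersected with a rectangle. If both are contained in $a\cup b$, then the composite is empty.

For the star, write a tame relation $\rho$ as the union of $m$ rectangles and a relation contained in $1\cup a\cup b$. A shortest $\rho$-path between two points uses each rectangle at most once, has no steps in $1$, and has no two consecutive steps in $a\cup b$. So $\rho^*=(1\cup\rho)^{2m+1}$.

It remains to treat $\rho\under\theta$ for tame $\rho,\theta$, the other residual being symmetric. We may assume that $\rho$ is a single piece. If $\rho=B\times B'$, then
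\[
\rho\under\theta=\bigl((\Omega\setminus B')\times\Omega\bigr)\cup\bigl(\Omega\times\{w\mid B\times\{w\}\subseteq\theta\}\bigr).
\]
If $\rho$ is the identity on $B$, then $\rho\under\theta=((\Omega\setminus B)\times\Omega)\cup\theta$. Both are tame. A finite piece is a union of rectangles, so we are left with the case that $\rho$ is a cofinite subset of some $g\in\{a,b\}$.

Every row and column of $\rho\under\theta$ is definable and hence simple, so we may disregard finitely many rows and columns. The rows indexed by points outside $Y$ are full. Outside finitely many rows and columns, the restriction of $\theta$ to $Z\times B$, for each sort $B$, is empty, full, or one of $1,a,b,a\cup b$. Almost every point of $Y$ has exactly two $\rho$-predecessors, neither of them indexing an exceptional row. Their indices differ by $2$ if $g=a$, and by $4$ if $g=b$. Among $0,2,8,12$, only $0$ and $2$ differ by $2$, and only $8$ and $12$ differ by $4$. Consequently, outside finitely many rows and columns, the restriction of $\rho\under\theta$ to $Y\times B$ is full if that of $\theta$ is full, is the identity if that of $\theta$ is $g$ or $a\cup b$, and is empty otherwise. So $\rho\under\theta$ is tame.
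\end{proof}

\begin{theorem}\label{thm:relational}
No class of action lattices, or of action algebras, that contains the algebra of all binary relations on a countably infinite set has Craig interpolation.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:valid0}, it suffices to show that no formula $\gamma(a,b)$ makes $\alpha_0\leq\gamma\leq\beta_0$ valid in $\m{Rel}(\Omega)$. Interpret $a,b$ as above, and put
\[
u=\bigcup_{n\in\NN}\{y_{8n},y_{8n+2}\}\times\{t_n\},\qquad
v=\bigcup_{n\in\NN}\{t_n\}\times\{z_1,z_3,\dots,z_{2n+1}\}.
\]
The $au$-predecessors of $t_{n+1}$ are $z_{8n+8},z_{8n+10},z_{8n+12}$, all of which are $bu$-predecessors of $t_n$. So $(t_{n+1},t_n)\in\sigma_0$. The point $t_0$ has no $au$-predecessor, so $(t_0,t_0)\in au\under 0$. Hence $(y_{8n},t_0)\in\alpha_0$ for every $n$.

The $va$-successors of $t_n$ are $y_1,y_3,\dots,y_{2n+1}$, and they include all $vb$-successors of $t_{n+1}$. So $(t_n,t_{n+1})\in\tau_0$. The point $t_0$ has no $vb$-successor, so $(t_0,t_0)\in 0/vb$. Hence $(t_0,y_{2n+1})\in(0/vb)\tau_0^*va$, and therefore $(y_{2n+1},t_0)\notin\beta_0$ for every $n$.

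For an interpolant $\gamma$, the set $\{y\in Y\mid(y,t_0)\in\gamma\}$ would thus be neither finite nor cofinite in $Y$. This contradicts Lemma~\ref{lem:tame}.
\end{proof}

\begin{corollary}
Craig interpolation fails for Pratt's action algebras and for distributive action lattices, in each case with or without $*$-continuity, and for relational action lattices.
\end{corollary}

\section{Conclusion}

We have shown that an analytic extension of action logic or of infinitary action logic can have Craig interpolation, deductive interpolation, or amalgamation only if its star is an abbreviation for a finite join of powers. In particular, although the calculi of \cite{FSS} are cut-free, no method can extract interpolants from all of their proofs unless the rules for the star are dispensable. The obstruction is the same with and without $*$-continuity, and it already appears in a sequent with one star on each side.

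Theorem~\ref{thm:classification} reduces the remaining cases to questions about residuated lattices, and we have not answered all of these. An explicit list of the extensions with Craig interpolation would require such a list for the classes $\RL+\R$ that satisfy some $x^n\leq x$, which we have obtained only in the presence of exchange and contraction. Our models also leave open whether action logic has the Beth definability property.

\end{document}
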